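# Canonicity and decidable type checking for clocked type theory with equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normalisation and canonicity are known for Clocked Type Theory without identity types. Reasoning about guarded programs, however, needs identity types with fixed-point unfolding, extensionality, tick irrelevance and clock irrelevance. We give a clocked type theory with these principles and a hierarchy of universes. We prove that it has normalisation in arbitrary contexts, canonicity and decidable type checking. Every derivation of its extensional version can be elaborated into it.

## 1. Introduction

Guarded recursion [14] adds to type theory a modality ▷ and a fixed-point operator of type (▷A → A) → A. With clocks [3] it also encodes coinductive types. One wants three things of such a theory:

1. identity types in which fixed points unfold and the usual extensionality principles hold;
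2. canonicity, so that closed programs run;
3. decidable type checking.

Postulating the equations blocks computation, and making fixed-point unfolding judgemental destroys decidability.

### Previous results

- Bahr, Grathwohl and Møgelberg [4] proved strong normalisation and canonicity for Clocked Type Theory (CloTT) without identity types.
- Mannaa and Møgelberg [12] cite the difficulty of extending that proof as the reason for seeking a denotational model. Their model, corrected with Veltri [13], shows that CloTT with extensional equality is consistent. It gives neither canonicity nor decidability.
- Sterling and Harper [18] proved canonicity for an extensional, Nuprl-style theory with clocks, in which typing is undecidable.
- Guarded and Clocked Cubical Type Theory [5, 11] were designed to meet all three requirements. Normalisation is expected in those papers but not proved.
- Gratzer and Birkedal [9] showed that, under mild hypotheses, judgemental unfolding makes conversion undecidable. They use two theories, one with decidable type checking and one with a canonicity theorem.
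- Gratzer's theory Gatsby [8] derives Löb induction "without immediately precluding canonicity or normalization". The recent system Garlene [17] avoids the problem by using simple types.

To my knowledge, no guarded dependent type theory has been proved to meet all three requirements.

### Results

Section 2 defines a theory **T**. It has Π, Σ, natural numbers, cumulative universes, and identity types whose eliminator computes on refl. It has the clocks, ticks, forcing and guarded fixed points of CloTT, in the single-context presentation of [13]. Fixed points in universes give guarded recursive types. It proves fixed-point unfolding, extensionality for Π, ∀ and ▷, tick irrelevance, and clock irrelevance for small types.

**Theorem 1.** The following hold in **T**.

- (a) Reduction is confluent and preserves typing.
- (b) Every well-typed term, in any context, has a computable normal form. Conversion of well-typed terms and type checking of annotated terms are decidable.
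- (c) In a context consisting of clocks, every well-typed term reduces to a canonical term. Every term of type N reduces to a numeral, and Id(N, 0, S0) has no inhabitant.

Let **Tᵉ** be the extensional version of **T**, in which transport leaves no trace in terms (Section 7). Write t° for t with its transports erased.

**Theorem 2.** If Γ ⊢ t : A in **Tᵉ**, then Γ′ ⊢ t′ : A′ in **T** for some Γ′, t′, A′ that erase to Γ, t, A. Any well-formed Γ′ and A′ with these erasures may be prescribed.

### Method and scope

As in observational type theory [2, 16], transport computes by recursion on types, and canonicity follows from normalisation and consistency. The obvious combination of this method with CloTT loops (Remark 7). The new ingredient is rule (F3) below: a transport between ▷-types fires only when it is forced, and only when both of its clocks are the clock *bound by that forcing*.

The proof uses one construction to build two models of partial equivalence relations, in the style of [1, 18], over the time objects of [6]. The distinction between ticks that unfold fixed points and ticks that do not comes from [4]. The binding form of forcing comes from [13, 11].

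The normalisation proved is weak normalisation with an explicit strategy. The η-laws hold propositionally. The theory has uniqueness of identity proofs, so the univalent case [11] is not settled here.

## 2. The theory

### 2.1 Terms and substitutions

A *scope* is a list of distinct term variables x, y, q, clocks κ, μ, ν, and ticks α, β. Terms are

> t, A ::= x | Uᵢ | N | Πx:A.B | Σx:A.B | ∀κ.A | ▷(α:κ).A | Id(A,a,b)
>
> | λx.t | t u | (t,u) | t.1 | t.2 | 0 | S t | rec(z,s,n) | Λκ.t | t μ
>
> | λα.t | t[α] | (κ.t)⋄μ | dfix t | refl | ⋆ | coe(A,B,p,t).

The *forcing* (κ.t)⋄μ binds κ in t. Terms are taken up to renaming of bound variables and are always well scoped. This includes the condition that **in t[α], every free variable of t precedes α**.

For the proofs we add two symbols without typing rules: a constant o, and a tick constant •, with t[•] allowed for every t. We write ▷^κ A for ▷(α:κ).A when α is not free in A, and

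> ⟨A ⇒ B⟩t := coe(A,B,⋆,t).

A *substitution* from Γ to Δ is built from left to right. A term variable is sent to a term of Δ, and a clock to a clock of Δ. Suppose θ has been defined on the variables before a tick α. Then α may be sent to:

- the constant •;
- a tick β of Δ, if θ mentions only variables preceding β;
- a *closure* (κ.θ₀)⋄μ, where μ ∈ Δ, θ₀ is a substitution into Δ,κ, and θ = θ₀[μ/κ].

Substitutions act homomorphically and avoid capture, with one exception. If θ(α) = (κ.θ₀)⋄μ, then

> (s[α])θ = (κ. sθ₀)⋄μ.

The composite θφ applies φ to the entries of θ. A closure (κ.θ₀)⋄μ becomes (κ.θ₀(φ,κ/κ))⋄φ(μ). A tick entry θ(α) = β becomes φ(β), unless φ(β) is a closure (κ.φ₀)⋄μ. In that case it becomes (κ.θ⁻φ₀)⋄μ, where θ⁻ is the part of θ before α.

**Lemma 3.** The composite θφ is a substitution, and (tθ)φ = t(θφ).

*Proof.* The equation is proved by induction on t. The only nonstandard case is t = s[α].

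- If θ(α) = (κ.θ₀)⋄μ, the left side is (κ.(sθ₀)(φ,κ/κ))⋄φ(μ).
- If θ(α) = β and φ(β) = (κ.φ₀)⋄μ, the left side is (κ.(sθ⁻)φ₀)⋄μ.

In both cases the induction hypothesis for s gives the right side.

The scoping conditions on θφ follow from those on θ and φ. The conditions on its closures are

> (θ₀[μ/κ])φ = (θ₀(φ,κ/κ))[φ(μ)/κ] and θ⁻(φ₀[μ/κ]) = (θ⁻φ₀)[μ/κ].

Both hold entrywise by structural induction. For the first, note that κ is last in its scope, so it does not occur in the operand of any free tick. ∎

For t in scope Γ,κ,α and μ ∈ Γ, let t{μ} be obtained by replacing each s[α] by (κ.s)⋄μ and every other free κ by μ. This is the action of the substitution (id, μ/κ, ((κ.id)⋄μ)/α). For θ₀ into Δ,κ, Lemma 3 gives

> (t(θ₀,α/α)){μ} = t(θ₀[μ/κ], ((κ.θ₀)⋄μ)/α).  (1)

It follows that t{μ}θ = (t(θ,κ/κ,α/α)){θ(μ)}.

### 2.2 Reduction

Reduction → is the compatible closure of the following rules. Conversion ≡ is the equivalence relation it generates.

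*β-rules.*

- (λx.t)u → t[u/x], (Λκ.t)μ → t[μ/κ], and (t₁,t₂).i → tᵢ.
- (λα.t)[β] → t[β/α], where β is a tick or •.
- rec(z,s,0) → z and rec(z,s,S n) → s n rec(z,s,n).

*Transport.*

- coe(A,B,refl,t) → t.
- ⟨N ⇒ N⟩t → t and ⟨Uᵢ ⇒ Uᵢ⟩t → t.
- ⟨Id(A,a,b) ⇒ Id(A′,a′,b′)⟩t → ⋆.
- ⟨Πx:A.B ⇒ Πy:C.D⟩t → λy.⟨B[a/x] ⇒ D⟩(t a), where a = ⟨C ⇒ A⟩y.
- ⟨Σx:A.B ⇒ Σy:C.D⟩t → (b, ⟨B[t.1/x] ⇒ D[b/y]⟩(t.2)), where b = ⟨A ⇒ C⟩(t.1).
- ⟨∀κ.A ⇒ ∀κ.B⟩t → Λκ.⟨A ⇒ B⟩(t κ).

*Forcing.*

- (F1) (κ. λα.t)⋄μ → t{μ}.
- (F2) (κ. dfix f)⋄μ → (f (dfix f))[μ/κ].
- (F3) (κ. ⟨▷(α:κ).A ⇒ ▷(α:κ).B⟩t)⋄μ → ⟨A{μ} ⇒ B{μ}⟩((κ.t)⋄μ).

A term is *canonical* if it is headed by a type former, or has one of the forms

> λx.t, (t,u), 0, S t, Λκ.t, λα.t, dfix t, refl, ⋆, ⟨▷(α:μ).A ⇒ ▷(α:ν).B⟩t.

Different universes count as different heads.

**Lemma 4.** Reduction is stable under substitution and confluent. There is a computable operation t ↦ t\* whose iteration reaches the normal form of t whenever one exists.

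*Proof.* By Lemma 3, a substitution maps an instance of a rule to an instance of the same rule, with one exception. A closure for β maps the step (λα.t)[β] → t[β/α] to an instance of (F1), by (1). Stability follows by induction on the position of the redex, using θ₀ inside the operand of a tick sent to a closure.

Now use Takahashi's method [19]. Let ⇛ be parallel reduction. The same argument shows that t ⇛ t′ implies tθ ⇛ t′θ. Induction on t ⇛ t′ shows that t[u/x] ⇛ t′[u′/x] whenever u ⇛ u′. So each right-hand side is monotone for ⇛ in its term arguments.

The left-hand sides are linear in their term arguments, and no two match the same term. Each proper non-variable subpattern is canonical, hence not a redex. So a parallel step inside a redex preserves its pattern.

Let t\* contract all redexes of t, from the inside out. Induction on t gives the triangle property: t ⇛ u implies u ⇛ t\*. Confluence follows. Moreover, if t reaches u in n parallel steps, then u reduces to the n-th iterate of \* on t. If u is normal, it equals that iterate. ∎

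Call a term *normalising* if it has a normal form, and *neutral* if it has a normal form that is not canonical. Both notions are invariant under ≡.

**Lemma 5.**

- (a) Suppose θ contains no closures and sends term variables to variables or to o. Then t is normalising if and only if tθ is, and likewise for neutral.
- (b) If one of t o, t μ, t[•] is normalising, or both t.1 and t.2 are, then t is normalising.
- (c) An application, tick application, forcing, projection, rec or coe is neutral if its principal argument is neutral and its other arguments are normalising. The principal arguments of rec(z,s,n) and coe(A,B,p,t) are n and p.
- (d) Let A, B, t be normalising. Then ⟨A ⇒ B⟩t is neutral if A or B is neutral, or if they normalise to different type formers.

*Proof.* (a) No pattern mentions o, and • is treated like a tick variable. The only test on clocks, in (F3), is against a bound variable. So the redexes of tθ are exactly the images of the redexes of t, and θ preserves and reflects being canonical.

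(b) Consider a normalising reduction of t o. If it has no root step, it normalises t. Otherwise t reduces to some λx.s with s[o/x] normalising, and (a) applies. The cases t μ and t[•] are the same. For projections, either one of the two reductions normalises t, or t reduces to a pair with normalising first component and to a pair with normalising second component. Confluence finishes the argument.

(c), (d) Normalise the arguments and inspect the rules. ∎

### 2.3 Two erasures

The term t° is obtained by recursively replacing each coe(A,B,p,u) by u. This operation commutes with substitution.

The term |t| is obtained by erasing ticks:

> |λα.t| = |t[α]| = |t[•]| = |t|,  |(κ.t)⋄μ| = |t|[μ/κ],

and homomorphically elsewhere. The *tick-free calculus* has the β-rules other than the one for ticks, the transport rules, and

> dfix f → f (dfix f),  ⟨▷^μ A ⇒ ▷^ν B⟩t → ⟨A ⇒ B⟩t.

Write t ≃ u if |t| and |u| are convertible in this calculus.

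**Lemma 6.** The tick-free calculus is confluent. The relation ≃ is a congruence, is stable under substitution, and contains ≡. For both ≡ and ≃, type formers are disjoint and injective, including in the clock of ▷. The same holds for 0 and S.

*Proof.* The tick-free rules are left-linear and do not overlap, so the proof of Lemma 4 applies. We have |tθ| = |t||θ|, where |θ| erases the entries of θ and drops its ticks. The case of a closure uses θ = θ₀[μ/κ].

The tick β-rule and (F1) erase to identities. The rules (F2) and (F3) erase to the two new rules, and every other rule erases to itself. Thus ≃ contains ≡. The last claims follow from confluence, since no rule applies at the root of a type former, 0 or S t. ∎

### 2.4 Typing

A context is a list of declarations ξ. Each is x:A with A in some Uᵢ, or a clock κ, or a tick α:κ on an earlier clock. We use this uniform notation:

| ξ | Qξ.B | λξ.t | t·ξ |
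|---|---|---|---|
| x:A | Πx:A.B | λx.t | t x |
| κ | ∀κ.B | Λκ.t | t κ |
| α:κ | ▷(α:κ).B | λα.t | t[α] |

Contexts in rules are well formed, and an unchanged context is omitted. **Every schematic term in a rule is the subject of a premise**, and premises come in dependency order. We do not print the evident ones, such as formation premises for schematic types.

*Structural rules.* Every declared variable has its declared type, also across ticks. We have Uᵢ : Uᵢ₊₁, and:

- (cum) If A : Uᵢ then A : Uᵢ₊₁.
- (conv) If t : A, B : Uᵢ and A ≡ B, then t : B.

*Formation.* We have N : U₀. Each of Qξ.B, Σx:A.B and Id(A,a,b) lies in Uᵢ when its component types do, with B typed in the extended context and a, b : A.

*Standard terms.* If Γ,ξ ⊢ t : B, then Γ ⊢ λξ.t : Qξ.B. Application to terms and to clocks, pairs, projections, 0, S and refl have the usual rules. For a family Γ,x:N ⊢ P : Uᵢ, if z : P[0], s : Πx:N. P → P[S x] and n : N, then rec(z,s,n) : P[n].

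*Guarded recursion.*

- (tick) If Γ ⊢ t : ▷(α:κ).A, then Γ,β:κ,Γ′ ⊢ t[β] : A[β/α].
- (force) If Γ,κ ⊢ t : ▷(α:κ).A and μ ∈ Γ, then Γ ⊢ (κ.t)⋄μ : A{μ}.
- (dfix) If f : ▷^κ A → A, then dfix f : ▷^κ A.

*Identity elimination.*

- (J) Suppose p : Id(A,a,b) and Γ, y:A, q:Id(A,a,y) ⊢ P : Uᵢ. Suppose X, Y : Uᵢ, with X ≡ P[a,refl] and Y ≡ P[b,p]. If d : X, then coe(X,Y,p,d) : Y.

*Axioms.* Write a ≈ b : A for ⋆ : Id(A,a,b).

- (seal) If p : Id(A,a,b), then a ≈ b : A.
- (uip) If p, p′ : Id(A,a,b), then p ≈ p′ : Id(A,a,b).
- (pair) If t : Σx:A.B, then t ≈ (t.1,t.2) : Σx:A.B.
- (ext) If f, g : Qξ.B and Γ,ξ ⊢ f·ξ ≈ g·ξ : B, then f ≈ g : Qξ.B.
- (cirr) If A : U₀ and t : ∀κ.A with κ fresh, then t μ ≈ t ν : A.
- (irr) If a, b : A and a° ≃ b°, then a ≈ b : A.
- (inj) For equations in Uᵢ:
  - from Πx:A.B ≈ Πx:C.D infer A ≈ C and, for a : A, B[a] ≈ D[⟨A ⇒ C⟩a]; likewise for Σ;
  - from ∀κ.A ≈ ∀κ.B infer A[μ/κ] ≈ B[μ/κ];
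  - from ▷(α:κ).A ≈ ▷(α:κ).B infer λα.A ≈ λα.B : ▷^κ Uᵢ.

Each axiom has a final *redundant premise*, saying that the identity type in its conclusion is well formed. It follows from the other premises by Lemmas 8 and 9 below.

Keeping refl distinct from other proofs, so that (J) computes, follows Swan's identity types as used in [16]. The rule (irr) is modelled on the join rule of [7]. For f : ▷^κ A → A, t : ▷^κ A and Γ,κ ⊢ u : ▷^κ A, it has the instances

> dfix f ≈ λα. f (dfix f),
>
> λα.λβ.t[α] ≈ λα.λβ.t[β],
>
> u[μ/κ] ≈ λα.(κ.u)⋄μ.

These are fixed-point unfolding, tick irrelevance and invertibility of forcing.

For example, put F = λX. N × ▷(α:κ).X[α] and Str^κ = F (dfix F). Unfolding and (J) give Str^κ ≈ N × ▷^κ Str^κ. The type ∀κ.Str^κ is the usual encoding of coinductive streams, with tail

> λs. Λμ. (κ. (⟨Str^κ ⇒ N × ▷^κ Str^κ⟩(s κ)).2)⋄μ.

**Remark 7.** In [4, 12], forcing substitutes for the clock and produces t[μ/κ][⋄]. Suppose one added the rule (⟨▷^μ A ⇒ ▷^μ B⟩t)[⋄] → ⟨A ⇒ B⟩(t[⋄]). Under a hypothesis of type ∀μ.∀κ. Id(U₀, ▷^μ N, ▷^κ N), the term

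> f = λx. (⟨▷^μ N ⇒ ▷^κ N⟩x)[μ/κ][⋄]

has type ▷^μ N → N. Then f (dfix f) reduces to (dfix f)[⋄] and back to itself. In **T** the corresponding term is stuck, because μ is not the bound clock.

The same term with an empty type in place of N shows that (cirr) would be inconsistent for A = U₀. This obstruction is known [6].

## 3. Subject reduction

A substitution θ from Γ to Δ is *well typed* if it contains no • and:

- for x:A, we have Δ ⊢ θ(x) : Aθ;
- for α:ν sent to a tick β, we have Δ = Δ₀, β:θ(ν), Δ₁, and the part of θ before α is well typed into Δ₀;
- for α:ν sent to (κ.θ₀)⋄μ, the substitution θ₀ is well typed into Δ,κ and θ₀(ν) = κ.

**Lemma 8.** Typing is preserved by inserting declarations anywhere in the context, and by well-typed substitutions. If Γ ⊢ t : A, then Γ ⊢ A : Uᵢ for some i.

*Proof.* Each claim is proved by induction on derivations, in the order stated. Weakening shows that well-typed substitutions lift under binders. The side conditions involving ≡ and ≃ are stable by Lemmas 4 and 6, and (force) uses the equation following (1).

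The only other nonstandard case is (tick), with θ(β) = (κ′.θ₀)⋄μ. The induction hypothesis for θ₀ gives

> Δ,κ′ ⊢ tθ₀ : ▷(α:κ′).A(θ₀,α/α).

By (force), the term (κ′.tθ₀)⋄μ has type (A(θ₀,α/α)){μ}. By (1), this is A[β/α]θ.

The last claim follows from the formation premises and substitution, since the substitution defining A{μ} is well typed. ∎

Applying the identity substitution shows that a final declaration x:A may be replaced by a convertible one.

We also have *inversion*. A derivation of t : C ends with a rule for the head of t, concluding some type C₀, followed by uses of (conv) and (cum). Hence either C ≡ C₀, or C₀ ≡ Uⱼ and C ≡ Uᵢ with j ≤ i.

**Lemma 9.** The relation ≈ is symmetric. If X ≈ Y : Uᵢ and t : X, then ⟨X ⇒ Y⟩t : Y. The premises of (J) imply X ≈ Y : Uᵢ.

*Proof.* Apply (J) with the families Id(A,y,a), y and Id(Uᵢ,X,P), respectively. In the first and third cases, transport refl and apply (seal). ∎

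**Proposition 10.** If Γ ⊢ t : C and t → t′, then Γ ⊢ t′ : C.

*Proof.* Induct on the derivation. The cases (conv) and (cum) are immediate. For a step inside an argument, apply the induction hypothesis, convert the dependent premises and the conclusion, and reapply the rule. For coe this is possible because (J) determines X and Y only up to conversion.

It remains to consider root steps.

*β-rules, (F1) and (F2).* Invert the typing of the principal argument, use injectivity of type formers, and apply Lemma 8. In (F2), f : ▷^κ A → A with α not free in A, so A{μ} = A[μ/κ].

*coe(X,Y,refl,d).* Inversion gives a ≡ b, so X ≡ Y.

*⟨X ⇒ Y⟩d.* Lemma 9 gives X ≈ Y. For N and Uᵢ there is nothing to prove. For Id, apply (seal) to the redex. For Π, Σ and ∀, (inj) and symmetry give the equations between the source and target of each transport in the reduct. Lemma 9 then types the reduct.

*(F3).* In Γ,κ, inversion and Lemma 9 give

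> t : ▷(α:κ).A and ▷(α:κ).A ≈ ▷(α:κ).B.

The type of the redex is convertible to B{μ}. By (inj), λα.A ≈ λα.B. Transport λα.refl along this equation in the family

> y ↦ ▷(α:κ). Id(Uᵢ, A, y[α]).

This gives a term e : ▷(α:κ).Id(Uᵢ,A,B). Forcing e and sealing gives A{μ} ≈ B{μ} in Γ. Since (κ.t)⋄μ : A{μ}, Lemma 9 types the reduct. ∎

## 4. Two models

We build an *open model* 𝒪, for normalisation, and a *closed model* 𝒞, for consistency. The symbol ≐ means ≡ in 𝒪 and ≃ in 𝒞. **In 𝒞, no term counts as neutral.**

A *world* w is a finite set of clocks, each with a natural number called its *time*. A morphism σ : w → v is a map of clocks such that the time of σ(μ) is at most the time of μ. If μ has positive time, w−μ is w with that time lowered by one. The identity map is a morphism w → w−μ.

A *term at w* is a term whose free variables are clocks of w. We write t^σ for its renaming along σ.

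We shall assign to certain terms A at w a *code* ⟦A⟧. A code is a well-founded tree, and it determines a partial equivalence relation (PER) ∼ on the terms at w. An equation between codes asserts that both sides are defined.

### 4.1 Probes

A *probe* for a declaration at w consists of a morphism σ : w → v and an argument. It acts on terms at w as follows.

- **For x:A**, assume ⟦A^σ⟧ is defined for every σ. A probe is p = (σ,a) with a ∼ a in ⟦A^σ⟧, and p(t) = t^σ a. The probes (σ,a) and (σ,a′) are *related* if a ∼ a′.
- **For κ**, a probe is p = (σ,μ) with μ ∈ v, and p(t) = t^σ μ.
- **For α:μ**, a *forcing probe* is p = (σ,⋄), where ν = σ(μ) has positive time in v. Its action is p(t) = (ν.t^σ)⋄ν, where the binder captures all free occurrences of ν in t^σ.
- **For α:μ, in 𝒪 only**, there are also *idle probes* p = (σ,•), with p(t) = t^σ[•].

For a forcing probe, p(t) is regarded as a term at v−ν. Otherwise it is a term at v. Except in the first case, a probe is related only to itself.

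Probes respect ≐. The transport rule for ∀ and rule (F3) give, for every clock probe or forcing probe p,

> p(⟨Qξ.A ⇒ Qξ.B⟩t) ≡ ⟨p(λξ.A) ⇒ p(λξ.B)⟩ p(t).  (2)

Equation (2) also holds for two ▷-types whose clocks become equal under the morphism of p.

### 4.2 Codes

By induction on i, define ⟦−⟧ⁱ as the least partial function, on terms at all worlds, that is closed under the following clauses. Codes inside a clause are taken at level i unless marked otherwise.

1. **T is neutral.** The code is a fixed symbol. It relates t and u if both are neutral.

2. **T ≐ N.** The code is N. It relates t and u if, for some n, we have t ≐ Sⁿt₀ and u ≐ Sⁿu₀ with t₀, u₀ both 0 or both neutral.

3. **T ≐ Uⱼ with j < i.** The code is Uⱼ. It relates A and B if ⟦A⟧ʲ = ⟦B⟧ʲ.

4. **T ≐ Qξ.B.** Require that the probes for ξ are defined, that c(p) = ⟦p(λξ.B)⟧ is defined for each of them, and that c(p) = c(p′) for related probes. The code records the head of T and the family c. It also records the family of codes ⟦A^σ⟧ if ξ is x:A, and the clock μ if ξ is α:μ. It relates t and u if p(t) ∼ p′(u) in c(p) for all related p, p′.

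5. **T ≐ Σx:A.B.** The requirements and the code are as for Πx:A.B, with head Σ. It relates t and u if t.1 ∼ u.1 in ⟦A⟧ and t.2 ∼ u.2 in c(id, t.1).

6. **T ≐ Id(A,a,b).** Require a ∼ a and b ∼ b in ⟦A⟧. The code records the head, ⟦A⟧, and the equivalence classes of a and b.
   - In 𝒪, it relates t and u if both are neutral, or both are convertible to ⋆, or both are convertible to refl and a ∼ b.
   - In 𝒞, it relates t and u if a ∼ b and each of t, u is ≃ to refl or to ⋆.

Thus ⋆ proves every equation in 𝒪, and only true equations in 𝒞.

To see that the definition is legitimate, generate the function in ordinal stages. By Lemmas 4 and 6, at most one clause applies to T, and its components are unique up to ≐. Inductively, codes and their relations are invariant under ≐, and the relations are PERs. In clauses 4 and 5 this uses c(p) = c(p′). A value therefore never changes once it is defined. The process stabilises because the pairs (w,T) form a set.

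Induction on stages shows that ⟦−⟧ⁱ⁺¹ extends ⟦−⟧ⁱ. Let ⟦−⟧ be their union. The codes recorded inside a code have smaller set-theoretic rank, so we may argue by induction on codes.

**Lemma 11 (monotonicity).** Let ⟦A⟧ⁱ = ⟦B⟧ⁱ at w, and let σ : w → v. Then ⟦A^σ⟧ⁱ = ⟦B^σ⟧ⁱ. If t ∼ u in ⟦A⟧, then t^σ ∼ u^σ in ⟦A^σ⟧.

*Proof.* Induct on i and then on the code. Clauses 1 and 2 use Lemma 5(a), and clause 3 uses the outer induction.

In clauses 4 and 5, the probes for the renamed type with morphism τ are exactly the probes for the original type with morphism τσ, and their actions agree. So the new code is obtained by restricting the old one. In clause 4 this also proves the claim about ∼. In clause 5, apply the induction hypothesis to both components.

Clause 6 follows from the induction hypothesis for the underlying type. ∎

### 4.3 The open model

**Lemma 12.** In 𝒪, suppose ⟦T⟧ is defined. Then T is normalising, all terms related in ⟦T⟧ are normalising, and any two neutral terms are related in ⟦T⟧.

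*Proof.* Induct on the level and then on the code. Clauses 1 and 2 are immediate. Clause 3 uses the outer induction and clause 1. Clause 6 uses the induction hypothesis for A.

In clause 4 there is always a probe of a form covered by Lemma 5(b):

- for Π, take (id,o), which is a probe by the induction hypothesis;
- for ∀, take the inclusion into a world with one more clock, together with that clock;
- for ▷, take (id,•).

The induction hypothesis and Lemma 5(b) show that λξ.B and all related terms are normalising. The domain of a Π is normalising by induction, so T is normalising.

Every probe sends neutral terms to neutral terms, by Lemma 5(a,c) and the induction hypothesis for the domain. So any two neutral terms are related.

Clause 5 is the same, using projections for the claims about elements. ∎

The next lemma handles transport along possibly false equations. It assumes no relation between c and d.

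**Lemma 13.** In 𝒪, let ⟦X⟧ = ⟦X′⟧ = c and ⟦Y⟧ = ⟦Y′⟧ = d. If t ∼ t′ in c, then

> ⟨X ⇒ Y⟩t ∼ ⟨X′ ⇒ Y′⟩t′ in d.

*Proof.* Induct on the larger of the ranks of c and d. By Lemma 12, all six terms are normalising.

If either code is neutral, or their heads differ, both transports are neutral by Lemma 5(d). They are then related by Lemma 12. If both heads are N, or both are Uⱼ, the transports reduce to t and t′. If both are Id, they reduce to ⋆.

*Π.* Write X ≡ Πx:A.B and Y ≡ Πy:C.D, and similarly with primes. Take related probes (σ,b) and (σ,b′) for Y. We omit the superscripts σ. By induction,

> a := ⟨C ⇒ A⟩b ∼ a′ := ⟨C′ ⇒ A′⟩b′.

Hence t a ∼ t′a′ in ⟦B[a]⟧ = ⟦B′[a′]⟧. Also ⟦D[b]⟧ = ⟦D′[b′]⟧. By induction again,

> ⟨B[a] ⇒ D[b]⟩(t a) ∼ ⟨B′[a′] ⇒ D′[b′]⟩(t′a′).

These terms are convertible to the probed transports.

*Σ.* The induction hypothesis relates the first components b and b′ of the reducts. Then ⟦B[t.1]⟧ = ⟦B′[t′.1]⟧ and ⟦D[b]⟧ = ⟦D′[b′]⟧, so it also relates the second components.

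*∀.* Apply (2) and the induction hypothesis.

*▷.* Let μ and ν be the clocks of c and d. Let p be a probe for d, with morphism σ. There are three cases.

- If p is idle, both probed transports are neutral.
- If p is forcing and σ(μ) ≠ σ(ν), the source clock is free and the target clock is bound. Rule (F3) cannot apply, so both probed transports are neutral.
- If p is forcing and σ(μ) = σ(ν), then p is also a probe for c, and p(t) ∼ p(t′). Apply (2) and the induction hypothesis.

In the first two cases, conclude by Lemma 12. ∎

### 4.4 The closed model

**Lemma 14.** In 𝒞, if ⟦X⟧ = ⟦Y⟧ and t ∼ t in this code, then ⟨X ⇒ Y⟩t ∼ t.

*Proof.* Induct on the code. The cases N, Uⱼ and Id are immediate. For ∀ and ▷, use (2).

For Π, keep the notation of Lemma 13. By induction, a = ⟨C ⇒ A⟩b ∼ b ∼ b′. Therefore ⟦B[a]⟧ = ⟦D[b]⟧, and

> ⟨B[a] ⇒ D[b]⟩(t a) ∼ t a ∼ t b′.

For Σ, the first component b of the reduct is related to t.1. Thus ⟦B[t.1]⟧ = ⟦D[b]⟧, and the induction hypothesis applies to the second component. ∎

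Call t and t′ *similar* if |t| and |t′| differ only in which clocks stand at non-binding clock positions.

**Lemma 15.** In 𝒞, if t ∼ t in ⟦A⟧⁰ and t′ is similar to t, then t ∼ t′.

*Proof.* No rule of the tick-free calculus inspects a clock. So any reduction of |t| is matched by a reduction of |t′| through similar terms. By confluence, if t is ≃ to a numeral, refl or ⋆, then t′ is ≃ to the same term. This proves the cases N and Id.

Projections and probes preserve similarity, so clauses 4 and 5 follow by induction. In clause 4 the required chain is p(t) ∼ p′(t) ∼ p′(t′). There are no universes at level 0. ∎

## 5. Soundness

Let ρ be a substitution from Γ to the clocks of w, and let p be a probe for ξρ with morphism σ. Define the substitution ρ+p on Γ,ξ by extending ρ^σ with the argument of p. For a forcing probe on ν, extend with the closure (ν.ρ^σ)⋄ν. The β-rules, (F1) and (1) give

> p((λξ.t)ρ) ≡ t(ρ+p) and p(fρ) = (f·ξ)(ρ+p).  (3)

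Define *related environments* ρ ∼ ρ′ for Γ at w by induction on Γ.

- The empty substitution is related to itself.
- For Γ,x:A, relate (ρ,a/x) and (ρ′,a′/x) if ρ ∼ ρ′ and a ∼ a′ in ⟦Aρ⟧.
- For Γ,κ, relate (ρ,μ/κ) and (ρ′,μ/κ) if ρ ∼ ρ′ and μ ∈ w.
- For Γ,α:κ, relate (ρ+p)^τ and (ρ′+p)^τ whenever ρ ∼ ρ′ at some world, p is a probe there for α:ρ(κ), and τ is a morphism to w from the world in which p takes its values.

Induction on Γ and Lemma 11 show that this relation is stable under morphisms and restricts to prefixes. Also, ρ ∼ ρ′ implies ρ ∼ ρ, and implies ρ+p ∼ ρ′+p′ for related probes p, p′.

**Proposition 16.** In either model, let Γ ⊢ t : A and ρ ∼ ρ′. Then ⟦Aρ⟧ is defined and tρ ∼ tρ′ in it. In 𝒞, also tρ ∼ t°ρ′.

*Proof.* Induct on the derivation. To prove both conclusions together, write t₁ = tρ, and write t₂ for tρ′ or t°ρ′ according to the conclusion being proved. Erasure commutes with every term former except coe.

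*Structural rules.* Variables use restriction to prefixes. Rule (conv) uses invariance under ≐. The universe rules use clause 3 and the inclusion of levels.

*Formation.* Consider Qξ.B or Σx:A.B. If there is a domain A, the induction hypothesis at ρ^σ ∼ ρ′^σ gives ⟦A₁^σ⟧ⁱ = ⟦A₂^σ⟧ⁱ. If ξ is a tick, the two clocks agree. So both types have the same probes.

For related p, p′, the induction hypothesis at ρ+p ∼ ρ′+p′ and (3) give

> ⟦p((λξ.B)₁)⟧ⁱ = ⟦p′((λξ.B)₂)⟧ⁱ.

Thus the two families are defined, are equal, and respect related probes. So the two codes exist and agree. Formation of N and Id is immediate.

This argument also shows that the type in each introduction rule has a code.

*Introduction and elimination.* For λξ.t, use the induction hypothesis at ρ+p ∼ ρ′+p′ and (3). For application to a term or clock, use probes with identity morphism. Pairs, projections, 0, S and refl follow directly from the clauses.

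*Recursion on N.* For m ∼ m′ in N, we show

> rec(z₁,s₁,m) ∼ rec(z₂,s₂,m′) in ⟦P(ρ,m/x)⟧.

This code exists by the premise for P. Induct on the number of leading successors. The zero and successor cases use the premises for z and s. The neutral case uses Lemmas 5(c) and 12.

*(tick).* The restrictions of the environments to Γ,β:κ have the form (ρ₀+p)^τ and (ρ₀′+p)^τ. Apply the induction hypothesis at ρ₀ ∼ ρ₀′, then the probe p, then Lemma 11 along τ. By (3), this is the required statement.

*(force).* Extend w to w⁺ by a fresh clock κ whose time is one more than that of ρ(μ). Put ρ⁺ = (ρ,κ/κ), and extend ρ′ likewise. Apply the induction hypothesis at w⁺, and then the probe p = (id,⋄).

The map τ that sends κ to ρ(μ) and fixes the other clocks is a morphism w⁺−κ → w. We have

> (p(tρ⁺))^τ = ((κ.t)⋄μ)ρ and (p((λα.A)ρ⁺))^τ ≡ A{μ}ρ.

The first equation also holds for the right-hand term. Conclude by Lemma 11.

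*(dfix).* Put μ = ρ(κ). We show, for every σ : w → v, that

> dfix f₁^σ ∼ dfix f₂^σ in ⟦(▷^μ A₁)^σ⟧.

These codes exist because they are the domain codes of the type of f₁. Induct on the time of σ(μ).

An idle probe produces two neutral terms, which are related by Lemma 12. Now take a forcing probe with morphism τ : v → u, and put ν = τσ(μ). By (F2), it produces

> f₁^{τσ} (dfix f₁^{τσ}) and f₂^{τσ} (dfix f₂^{τσ})

at u−ν. The morphism τσ : w → u−ν sends μ to a clock whose time is less than that of σ(μ). So the two arguments are related by the inner induction. The results are related because f₁ ∼ f₂.

*(J).* The premises give ⟦X₁⟧ = ⟦X₂⟧, ⟦Y₁⟧ = ⟦Y₂⟧, p₁ ∼ p₂ and d₁ ∼ d₂.

Suppose that we are in 𝒞, or that we are in 𝒪 and p₁ ≡ refl. Then a₁ ∼ b₁, so

> (ρ, a₁/y, refl/q) ∼ (ρ, b₁/y, p₁/q).

The induction hypothesis for P gives ⟦X₁⟧ = ⟦Y₁⟧.

In 𝒞, each pᵢ is ≃ to refl or ⋆. By reduction or Lemma 14, coe(Xᵢ,Yᵢ,pᵢ,dᵢ) ∼ dᵢ for i = 1, 2. Both conclusions follow from d₁ ∼ d₂.

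In 𝒪 there are three cases. If both proofs convert to refl, the terms reduce to d₁ and d₂, which are related in ⟦X₁⟧ = ⟦Y₁⟧. If both convert to ⋆, use Lemma 13. If both are neutral, use Lemmas 5(c) and 12.

*Axioms.* The redundant premise shows that the identity type in the conclusion a ≈ b : A has a code. In 𝒪 nothing more is needed. In 𝒞 we must show aρ ∼ bρ.

- Rules (seal), (uip) and (pair) follow from clauses 5 and 6.
- For (ext), take related probes p, p′. Then p(fρ) ∼ p′(fρ) ∼ p′(gρ). The second step is the premise at ρ+p′, together with (3).
- For (cirr), the terms (t μ)ρ and (t ν)ρ are similar and lie in a code of level 0. Apply Lemma 15.
- For (irr), the induction hypothesis gives aρ ∼ a°ρ ≃ b°ρ ∼ bρ.
- For (inj), equal codes have equal components. For Π and Σ we also use ⟨A ⇒ C⟩a ∼ a, from Lemma 14. For ▷, equality of the two families says precisely that λα.A and λα.B are related in ▷^κ Uᵢ. ∎

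## 6. Proof of Theorem 1

Part (a) is Lemma 4 and Proposition 10.

### Normalisation

Let Γ ⊢ t : A. Take a world consisting of the clocks of Γ, with arbitrary times. Let ρ fix the clocks, send every term variable to o, and send every tick to •.

Then ρ ∼ ρ in 𝒪, by induction on Γ. For a term variable, use Proposition 16 for its type and then Lemma 12. For a tick, use an idle probe.

By Proposition 16 and Lemma 12, tρ is normalising. By Lemma 5(a), so is t. Lemma 4 computes its normal form, and comparing normal forms decides conversion.

### Type checking

Raw terms omit type annotations and the proofs behind ⋆. An *annotated term* retains them. It has one constructor for each rule other than (conv), with one annotated subterm for each non-redundant typing premise. It records variable names and universe indices. At (irr) it also records a conversion sequence witnessing the side condition. For the three instances displayed in Section 2.4, that sequence has length at most one. **No evidence is recorded for any use of ≡.**

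Given a well-formed Γ and an annotated term, the algorithm computes a raw term and a type, or fails. It processes the premises of the indicated rule in order.

The context and required type of a premise are determined by the recorded labels and the subjects of earlier premises. By Lemma 8 they are well formed. The algorithm recursively computes the subject and type of the premise, and compares that type with the required one. For a premise of the form a ≈ b, it also checks that the subject is ⋆. It then checks the side conditions and returns the conclusion.

Every test of ≡, including the two in (J), is between well-typed terms. So the algorithm terminates. Inserting (conv) turns a successful run into a derivation. Conversely, on the annotated term of any derivation, the algorithm returns the same raw term and a convertible type, by induction on the derivation.

Annotated contexts are checked from left to right. To check a term against a given annotated type, check the type and make one more conversion test. This proves (b).

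### Canonicity

Let Θ be a context of clocks. The identity substitution is a self-related environment at any world on Θ. Proposition 16 in 𝒞 therefore gives:

> (∗) If Θ ⊢ X ≈ Y : Uᵢ and X, Y are headed by type formers, then they have the same head. If that head is ▷, they have the same clock.

It also shows that Id(N,0,S0) has no inhabitant in Θ.

We prove by induction on t, for all Θ, that a normal term t typable in Θ is canonical. It cannot be a variable or a tick application, since Θ has no term variables or ticks. By inversion and Lemma 6, a canonical term has one of the forms belonging to the head of its type.

- Suppose t is an application, projection or rec. Its principal argument is canonical by induction. So t is a redex, which is impossible.

- Suppose t = coe(X,Y,p,d). By induction p is refl or ⋆, and normality excludes refl. Also by induction, X and Y are headed by type formers. Lemma 9 and (∗) show that their heads agree. If the head is ▷, then t is canonical. Otherwise t is a redex, which is impossible.

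- Suppose t = (κ.s)⋄μ. The induction hypothesis applies to s in Θ,κ. If s is a tick abstraction or a dfix, then (F1) or (F2) applies. Otherwise s is a transport between ▷-types. Its target clock is κ by inversion. Its source clock is κ by Lemma 9 and (∗) in Θ,κ. So (F3) applies. Each case contradicts normality.

By normalisation and subject reduction, every term typable in Θ reduces to a canonical term of the same type. At type N, repeating the argument under S yields a numeral. This proves (c). ∎

In particular, every element of a closed stream can be computed, even when its definition transports along extensionality, irrelevance or unfolding equations. Delayed values can also be computed.

**Corollary 17.** If Θ ⊢ t : ▷^{μ₁} ⋯ ▷^{μₙ} N, then one can compute a numeral m such that Θ ⊢ t ≈ λα₁…λαₙ.m.

*Proof.* If Θ ⊢ s : ▷^μ A, then Θ ⊢ (κ.s[κ/μ])⋄μ : A, by Lemma 8 and (force). Doing this n times gives u : N with u° ≃ t°. By (irr), t ≈ λα₁…λαₙ.u. By Theorem 1, u reduces to a numeral. ∎

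## 7. Eliminating equality reflection

The theory **Tᵉ** has the terms of **T** other than coe. The transport is omitted from (inj), and (J) is replaced by the following rule, for a family P as in (J):

> If p : Id(A,a,b) and d : P[a,refl], then d : P[b,p].

Provably equal terms are thus silently interchangeable, and ≈ plays the role of extensional judgemental equality. Theorem 2 is a clocked analogue of the results of Hofmann [10] and Oury [15]. Rule (irr) makes its proof short.

*Proof of Theorem 2.* We first record an *adjustment* principle for **T**. Suppose t : A, that B is a well-formed type, and that A° ≃ B°. Place A and B in a common universe. Then (irr) gives A ≈ B, so ⟨A ⇒ B⟩t : B. This term has the same erasure as t.

We now prove the following by induction on a derivation of Γ ⊢ t : A in **Tᵉ**. For every well-formed Γ′ with Γ′° = Γ, there is a judgement Γ′ ⊢ t′ : A′ of **T** with t′° = t and A′° = A.

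For (conv), translate the premises and adjust. For any other rule, translate its non-redundant premises in order, as follows.

1. Instantiate the next premise of the corresponding rule of **T** with the subjects already chosen. Its context and required type are well formed.
2. These erase to the context and type of the given premise, because erasure commutes with substitution.
3. The induction hypothesis and adjustment supply a subject of exactly the required type. If the premise has the form a ≈ b, apply (seal).

Then apply the corresponding rule of **T**. For the silent transport rule, apply (J) with X = P′[a′,refl] and Y = P′[b′,p′]. The side condition of (irr) depends only on erasures, so it still holds. In each case the conclusion erases to the given one.

Induction on the length of Γ, with adjustment to a universe, now shows that a suitable Γ′ exists. A final adjustment gives any prescribed A′. ∎
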